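\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\He}{\mathcal H}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\sgn}{\mathrm{sgn}}

\title{The range of positivity for Hecke topological quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fock, Tatitscheff and Thomas attached a two-dimensional TQFT to the Hecke algebra of each finite Coxeter group. In type $A$ they proved that surfaces with Kazhdan--Lusztig boundary labels have invariants with non-negative coefficients. We extend this to type $B$, using a canonical basis that comes from characteristic two, and we show that there is no such extension to any other irreducible type. For punctured surfaces, we show that only finitely many invariants are positive outside the types where positivity was known. We list these exceptions in every type but $E_8$.
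\end{abstract}

\section{Introduction}

The Hecke algebra $\He$ of a finite Coxeter system $(W,S)$ defines a state sum on triangulated surfaces. Fock, Tatitscheff and Thomas \cite{FTT} turned it into a topological quantum field theory, which assigns a Laurent polynomial $P_{\Sigma,W}$ to every ciliated surface $\Sigma$ whose boundary segments are labeled by elements of $\He$. Call a Laurent polynomial \emph{positive} if it has no negative coefficient. Their positivity theorem \cite[Theorem 6]{FTT} has two parts.
\begin{itemize}
\item In type $A$, surfaces labeled by the Kazhdan--Lusztig basis $(b_w)$ have positive invariants.
\item The invariant $P_{g,k,W}$ of the surface of genus $g$ with $k$ punctures is positive in the classical types and in types $H_3,E_6,E_7$. In each other type it fails to be positive for at least one pair $(g,k)$.
\end{itemize}
The aim of this paper is to find how far these two statements extend.

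The first rests on the positivity of the irreducible characters of type $A$ on the Kazhdan--Lusztig basis, which goes back to Haiman \cite[Lemma 1.1]{Ha}. The same holds for $p$-canonical bases in type $A$, by Jensen's description of their cells \cite{Je}. It is false in type $B_2$, for the Kazhdan--Lusztig basis and also for the $p$-canonical bases of the root systems $B_2$ and $C_2$ computed in \cite{JW}. We refer to \cite{MRT} for recent results on $p$-cells, and to \cite{Tr} for a conjectural extension of Haiman's positivity questions through Springer theory.

We use instead a realization of $B_r$ in characteristic two in which both Cartan entries on the double bond vanish. It gives the bimodule version of the \emph{double-$0$ canonical basis} of Antor and Elias \cite{AE}. They introduced this basis to categorify Hecke algebras with unequal parameters, and they observed in rank two that all linear characters become cell representations. Our main result holds in every rank (see Theorem \ref{Thm:cells} and Corollary \ref{Coro:B}):

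\begin{mainthm}\label{A}
Let $W$ be of type $B_r$ and let $(c_w)$ be the double-$0$ canonical basis of $\He$. Its two-sided cells are in bijection with the irreducible characters $\chi_\la$ of $\He$, and every $\chi_\la(c_w)$ is positive. Every ciliated surface whose labels have positive coordinates in this basis has a positive invariant.
\end{mainthm}

In particular, every irreducible character of type $B$ is positive on every product $b_{s_1}\cdots b_{s_l}$ of Kazhdan--Lusztig generators. One might hope for a similar basis in types $D$, $E_6$, $E_7$ and $H_3$, where all punctured surfaces have positive invariants. In Section \ref{Sec:other} we prove that there is none:

\begin{mainthm}\label{B}
For an irreducible finite Coxeter group $W$, the following are equivalent.
\begin{enumerate}
\item[(a)] $W$ is of type $A$ or $B$.
\item[(b)] $\He$ has a basis with positive structure constants, containing $1$ and the $b_s$ for $s\in S$, such that all surfaces labeled by basis elements have positive invariants.
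\item[(c)] All surfaces with labels in $\{1\}\cup\{b_s : s\in S\}$ have positive invariants.
\end{enumerate}
\end{mainthm}

In Section \ref{Sec:punctured} we turn to punctured surfaces. Outside the list of \cite{FTT}, negative coefficients occur almost always:

\begin{mainthm}\label{C}
Let $k\geq1$ and $2g-2+k\geq1$. If $W$ is of type $F_4$, $H_4$ or $I_2(p)$ with $p\geq5$, then $P_{g,k,W}$ is positive exactly when $(W,g,k)$ is one of
\[
(I_2(5),0,3),\qquad (I_2(5),1,1),\qquad (G_2,1,1),\qquad (F_4,1,1).
\]
In type $E_8$ it is positive for at most finitely many pairs $(g,k)$.
\end{mainthm}

We do not determine the finite, possibly empty, set of exceptions in type $E_8$.

\paragraph{Notations.} We put $q=v^{-2}$, $\delta=v+v^{-1}$, $[j]=1+q+\dots+q^{j-1}$ and $\phi=(1+\sqrt5)/2$. The coefficient of $q^j$ in a Laurent polynomial $P$ is $P_j$. Surfaces are connected.

\section{Preliminaries}

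We collect the facts on Schur elements and on the invariants that are used throughout.

\subsection{Hecke algebras and Schur elements}

The algebra $\He$ is free over $\Z[v^{\pm1}]$ with standard basis $(h_w)$, where $h_s^2=(v^{-1}-v)h_s+1$. The element $b_s=h_s+v$ satisfies $b_s^2=\delta b_s$ and specializes to $1+s$ at $v=1$. This specialization matches the irreducible characters $\chi_\la$ of $\He$ over $\R(v)$ with the irreducible representations $V_\la$ of $W$. We write $d_\la=\dim V_\la$ and $\la^*=\la\otimes\sgn$.

The Schur element of $\la$ has the form
\[
s_\la=f_\la\,q^{-a_\la}\,\pi_\la(q),
\]
where $f_\la>0$ and $\pi_\la$ is a real monic divisor of the Poincar\'e polynomial of $W$. Hence $\pi_\la$ is palindromic, and $s_\la(q)>0$ for $q>0$. Moreover $s_\la(1)=|W|/d_\la$ and $s_{\la^*}(q)=s_\la(q^{-1})$. These facts are in \cite[Chapters 8--11 and Appendix E]{GP}, as are the individual Schur elements quoted below. For $H_4$ see also \cite{AL}.

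\subsection{The invariants}

Let $\Sigma$ have genus $g$, $k$ punctures and $n$ boundary circles, with $k+n\geq1$. The cilia cut each circle into labeled segments, which we orient along the boundary. Let $h_i$ be the product of the labels on the $i$-th circle. By \cite[Theorem 5]{FTT},
\begin{equation}\label{Eq:P}
P_{\Sigma,W}=\sum_\la d_\la^{\,k}\,s_\la^{\,m}\,\chi_\la(h_1)\cdots\chi_\la(h_n),\qquad m=2g-2+k+n .
\end{equation}
The letter $m$ keeps this meaning in the whole paper. It is negative only for a polygon, whose invariant is the coefficient of $1$ in the expansion of $h_1$ in the standard basis. For $n=0$ we get
\begin{equation}\label{Eq:P1}
P_{g,k,W}(1)=|W|^m\sum_\la d_\la^{\,2-2g}.
\end{equation}

\section{Positivity in type $B$}

In this section $W$ is the group of signed permutations of $r$ letters. It is generated by the sign change $\sigma_0$ of the first letter and the transpositions $\sigma_i=(i,i+1)$. We write $b_i=b_{\sigma_i}$. We first show that, at $v=1$, the basis $(c_w)$ acts by non-negative matrices on certain induced modules. We then show that these modules suffice to separate the irreducible characters into different cells.

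\subsection{The basis}

Let $\K$ be an infinite field of characteristic two. Let $W$ act on the vector space with basis $x_1,\dots,x_r,y,z$ through the roots and coroots
\[
\alpha_0=z,\quad \alpha_0^\vee=y^*,\qquad \alpha_i=x_i+x_{i+1},\quad \alpha_i^\vee=x_i^*+x_{i+1}^*\quad(i\geq1).
\]
Thus $\sigma_i$ exchanges $x_i$ and $x_{i+1}$, while $\sigma_0$ sends $y$ to $y+z$ and fixes the other basis vectors. This action is not faithful for $r\geq2$. Put $A=\K[x_1,\dots,x_r]$ and $R=A[y,z]$, and let $Q$ be the fraction field of $R$.

Following Abe \cite{Ab1}, consider graded $R$-bimodules $M$ equipped with a decomposition $M\otimes_RQ=\bigoplus_{w\in W}M_Q^w$ such that $\mu f=w(f)\mu$ for $\mu\in M_Q^w$ and $f\in R$. Morphisms must preserve the decomposition, and $(M\otimes M')_Q^w=\bigoplus_{w'w''=w}M_Q^{w'}\otimes M_Q'^{\,w''}$. The object $B_s=R\otimes_{R^s}R(1)$ has components in degrees $e$ and $s$. Let $\mathcal S$ be the category generated by the $B_s$ under tensor products, shifts, direct sums and direct summands.

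\begin{thm}[Abe {\cite[Section 4]{Ab1}, \cite[Theorem 1.2]{Ab2}}]\label{Thm:Abe}
Take a realization over a field, with non-zero simple roots and coroots. Assume that for all $s\neq t$ the two-colored quantum binomial coefficients $\genfrac{[}{]}{0pt}{}{m_{st}}{j}$ with $0<j<m_{st}$ vanish. Then the indecomposable objects $B(w)$ of $\mathcal S$ are indexed by $W$ up to shift, and their classes form a $\Z[v^{\pm1}]$-basis of the split Grothendieck ring. This ring is isomorphic to $\He$, with $[B_s]=b_s$. The coordinates of the class of any object in the standard basis are graded ranks of free modules.
\end{thm}

Let $-X,-Y$ be the two Cartan entries attached to $s,t$. Up to exchanging $X$ and $Y$, the binomial coefficients in question are
\[
X\quad(m_{st}=2),\qquad XY-1\quad(m_{st}=3),\qquad X(XY-2),\ (XY-1)(XY-2)\quad(m_{st}=4).
\]
In our realization $X=Y=1$ if $m_{st}=3$, and $X=Y=0$ otherwise. So all of them vanish in $\K$ and the theorem applies.

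We define $c_w=[B(w)]\in\He$. This basis contains $1$ and the $b_s$. Its structure constants are positive, and so are its coordinates in the standard basis. We write $\bar c_w\in\R W$ for the value of $c_w$ at $v=1$.

\subsection{A family of non-negative modules}

Fix an $\mathfrak S_r$-orbit $\mathcal O\subset\K^r$, and a sign $\epsilon(a)=\pm1$ for each $a\in\K$ that occurs as a coordinate of its points. Let $N(\mathcal O,\epsilon)$ be the right $\R W$-module with basis $(n_\xi)_{\xi\in\mathcal O}$ and action
\[
n_\xi\,\sigma_0=\epsilon(\xi_1)\,n_\xi,\qquad
n_\xi\,\sigma_i=\begin{cases}n_{\sigma_i\xi}&\text{if }\xi_i\neq\xi_{i+1},\\ -n_\xi&\text{if }\xi_i=\xi_{i+1}.\end{cases}
\]
If $a$ occurs $r_a$ times in $\xi$, this module is induced from a linear character of $\prod_aW(B_{r_a})$. On the factor indexed by $a$, that character equals $-1$ on transpositions and $\epsilon(a)$ on sign changes.

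\begin{prop}\label{Prop:key}
Every $\bar c_w$ acts on $N(\mathcal O,\epsilon)$ by a matrix with non-negative entries.
\end{prop}

We shall realize these entries as multiplicities in the cohomology of a differential. The differential is similar in spirit to those of Naisse and Vaz \cite{NV}, and the last step is an elementary form of the anti-spherical quotient \cite{LW}.

\begin{proof}
Let $F(T)=\prod_i(T-\xi_i)$ for $\xi\in\mathcal O$. Choose $u\in\K[T]$ such that, modulo $(T-a)^r$, we have $u\equiv0$ if $\epsilon(a)=1$ and $u\equiv1$ if $\epsilon(a)=-1$. Then $u^2\equiv u$ modulo $F$. We ignore gradings from now on.

\smallskip
\noindent\underline{Step 1:} \emph{a natural operator.}
Write $w\in W$ as $t_I\sigma$, where $\sigma\in\mathfrak S_r$ and $t_I$ changes the signs at the positions in $I$. Put
\[
\gamma(w)=z\sum_{i\in I}u(x_i).
\]
In characteristic two we have $\gamma(ww')=\gamma(w)+w(\gamma(w'))$. For $M\in\mathcal S$, let $D$ be the bimodule endomorphism of $M\otimes_RQ$ that multiplies $M_Q^w$ on the left by $\gamma(w)$. It commutes with all morphisms of $\mathcal S$. By the cocycle identity, it acts on a tensor product as $D\otimes1+1\otimes D$.

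On $B_{\sigma_i}$ with $i\geq1$ we have $D=0$. On $B_{\sigma_0}$ we have $D\mu=u(x_1)(y\mu+\mu y)$, as one checks on each of the two components. Hence $D$ preserves every tensor product of the $B_s$, and therefore every object of $\mathcal S$.

\smallskip
\noindent\underline{Step 2:} \emph{its cohomology.}
Let $\mathcal A$ be the category of finite-dimensional $A$-modules on which each symmetric polynomial acts by its value on $\mathcal O$. On such a module $F(x_1)=0$, so $u(x_1)$ is idempotent. Define endofunctors of $\mathcal A$ by
\[
\theta_0L=\big((1-u(x_1))L\big)^{\oplus2},\qquad \theta_iL=L\otimes_{A^{\sigma_i}}A\quad(i\geq1).
\]
For $\xi\in\mathcal O$, let $\K_\xi=R/(x_1-\xi_1,\dots,x_r-\xi_r,y,z)$.

Take $M=B_{\sigma_{i_1}}\otimes\dots\otimes B_{\sigma_{i_l}}$, and suppose that $l_0$ of the indices are zero. We have $R^{\sigma_0}=A[y^2+yz,z]$ and $R^{\sigma_i}=A^{\sigma_i}[y,z]$ for $i\geq1$. Therefore
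\[
\K_\xi\otimes_RM=L\otimes_\K\K[\eta_1,\dots,\eta_{l_0}]/(\eta_1^2,\dots,\eta_{l_0}^2),\qquad D=\sum_ju_j\eta_j .
\]
Here $L$ is obtained from $\K_\xi$ by applying in order the $\theta_i$ for the non-zero indices. The element $\eta_j$ is the sum of the copies of $y$ on the two sides of the $j$-th factor $B_{\sigma_0}$, and $u_j$ is multiplication by $u(x_1)$ at the position of that factor.

The $u_j$ are commuting idempotents, and $D^2=0$. Split $L$ into joint eigenspaces of the $u_j$. Where all $u_j$ vanish, $D=0$. On any other eigenspace $D$ is multiplication by a non-zero linear form in the $\eta_j$. After a linear change of variables this form is $\eta_1$, so $D$ is exact there. It follows that
\begin{equation}\label{Eq:cohom}
\ker D/\operatorname{im}D\;\cong\;\Big(\prod_j(1-u_j)L\Big)^{\oplus2^{l_0}}\cong\;\theta_{i_l}\cdots\theta_{i_1}\K_\xi .
\end{equation}
Since $D$ commutes with morphisms, $D^2$ vanishes on $\K_\xi\otimes_RM$ for all $M\in\mathcal S$. Its cohomology defines an additive functor $G_\xi:\mathcal S\to\mathcal A$.

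\smallskip
\noindent\underline{Step 3:} \emph{counting summands.}
For $L\in\mathcal A$, let $\langle L\rangle\in N(\mathcal O,\epsilon)$ be the vector whose $\xi$-coordinate is the multiplicity of $\K_\xi$ as a direct summand of $L$. It is additive in $L$ by the Krull--Schmidt theorem. We claim that
\begin{equation}\label{Eq:theta}
\langle\theta_iL\rangle=\langle L\rangle(1+\sigma_i).
\end{equation}
We may assume that $L$ is indecomposable, hence supported at a single point $\xi$. If $i=0$, then $\theta_0L$ is $L^{\oplus2}$ or $0$ according as $\epsilon(\xi_1)$ is $1$ or $-1$. If $i\geq1$ and $\xi_i\neq\xi_{i+1}$, then $\alpha_i$ is invertible on $L$, and $\theta_iL$ is the sum of $L$ and its twist by $\sigma_i$. The claim follows in these cases.

If $\xi_i=\xi_{i+1}$, then $\theta_iL$ is supported at $\xi$, and we must show that it has no summand $\K_\xi$. The natural multiplication map $\theta_iL'\to L'$ splits when $L'=\theta_iL$. Hence it splits when $L'$ is a summand of $\theta_iL$. It does not split for $L'=\K_\xi$, because $\theta_i\K_\xi=\K[x_i]/(x_i-\xi_i)^2$ is indecomposable. This proves \eqref{Eq:theta}.

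By \eqref{Eq:cohom} and \eqref{Eq:theta}, the identity $\langle G_\xi M\rangle=n_\xi\cdot[M]_{v=1}$ holds for all tensor products of the $B_s$. Both sides are additive in $M$, and the shifts of these products span the Grothendieck group. Thus $n_\xi\,\bar c_w=\langle G_\xi B(w)\rangle$, which has non-negative coordinates.
\end{proof}

\subsection{Parabolic invariants}

For an irreducible representation $V_\la$, let $\mathcal J(\la)$ be the set of $J\subseteq S$ such that $V_\la^{W_J}\neq0$. The combinatorics in the next proof is that of the order on bipartitions in \cite{AH}.

\begin{lemma}\label{Lem:comb}
\begin{enumerate}
\item[(i)] The set $\mathcal J(\la)$ determines $\la$.
\item[(ii)] There is a module $N_\la=N(\mathcal O,\epsilon)$ that contains $V_\la$ and satisfies $N_\la^{W_J}=0$ for all $J\notin\mathcal J(\la)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\la$ as a bipartition $(\mu,\nu)$, where the sign changes act trivially on the part $\mu$. Write $W_J=W(B_{r_0})\times\mathfrak S_{r_1}\times\mathfrak S_{r_2}\times\cdots$ with $r_0\geq0$. By the characteristic map for wreath products \cite[I, Appendix B]{Ma}, $\dim V_\la^{W_J}$ is the coefficient of $t_0^{r_0}t_1^{r_1}\cdots$ in the product of Schur functions
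\begin{equation}\label{Eq:schur}
S_\mu(t_0,t_1,t_2,\dots)\,S_\nu(t_1,t_2,\dots).
\end{equation}
So $\mathcal J(\la)$ determines which monomials occur in \eqref{Eq:schur}. The lexicographically largest one has exponents $(\mu_1,\mu_2+\nu_1,\mu_3+\nu_2,\dots)$. The largest one without $t_0$ has exponents $(0,\mu_1+\nu_1,\mu_2+\nu_2,\dots)$. From these we read off $\mu_1,\nu_1,\mu_2,\nu_2,\dots$ in turn, which proves (i).

For (ii), choose distinct elements of $\K$, one for each column of $\mu$ and of $\nu$. Repeat each as many times as the length of its column. Give it the sign $+1$ for a column of $\mu$ and $-1$ for a column of $\nu$. The characteristic of the resulting module $N_\la$ is obtained by replacing $S_\mu$ and $S_\nu$ with the products of elementary symmetric functions $e_{\mu'}$ and $e_{\nu'}$.

Now $e_{\mu'}-S_\mu$ is a sum of Schur functions of shapes dominated by $\mu$. In particular $N_\la$ contains $V_\la$. A monomial occurs in $S_\mu$ exactly when its sorted exponents are dominated by $\mu$. So $e_{\mu'}$ and $S_\mu$ contain the same monomials, and likewise for $\nu$. This gives (ii).
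\end{proof}

\subsection{Cells and characters}

\begin{thm}\label{Thm:cells}
The two-sided cells of the basis $(c_w)$ are indexed by the irreducible characters, and the cell module indexed by $\la$ has character $d_\la\chi_\la$. In particular $\chi_\la(c_w)$ is positive for all $\la$ and $w$.
\end{thm}

\begin{proof}
Call a subspace of $\R W$ \emph{based} if it is spanned by some of the $\bar c_w$. Let $e_J$ be the average of the elements of $W_J$, and let $I_J$ be the two-sided ideal it generates. This ideal is the sum of the Wedderburn factors $\operatorname{End}(V_\la)$ with $J\in\mathcal J(\la)$. We first show that it is based.

The elements $(1+s)/2$ are orthogonal projections of $\R W$, so the powers of $\prod_{s\in J}(1+s)/2$ converge to $e_J$. Hence $e_J$ has non-negative coordinates in the basis $(\bar c_w)$. So do the elements $\bar c_{w'}e_J\bar c_{w''}$, which span $I_J$.

Suppose that $\bar c_w$ occurs in one of these elements, and let $\la$ satisfy $J\notin\mathcal J(\la)$. By Lemma \ref{Lem:comb}(ii), that element acts by zero on $N_\la$. By Proposition \ref{Prop:key} its terms cannot cancel. So $\bar c_w$ acts by zero on $N_\la$, and hence on $V_\la$. As this holds for all such $\la$, we get $\bar c_w\in I_J$. Thus $I_J$ is based.

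Now fix $\la$ and consider the based ideals
\[
I=\bigcap_{J\in\mathcal J(\la)}I_J,\qquad I'=I\cap\sum_{J\notin\mathcal J(\la)}I_J .
\]
The quotient $I/I'$ is the sum of the factors $\operatorname{End}(V_\mu)$ with $\mathcal J(\mu)=\mathcal J(\la)$. By Lemma \ref{Lem:comb}(i) it is $\operatorname{End}(V_\la)$. This is a simple bimodule, so the $d_\la^2$ basis elements of $I$ outside $I'$ form one two-sided cell. These cells are distinct for distinct $\la$, and they exhaust $W$ because $\sum d_\la^2=|W|$.

A positive Laurent polynomial that vanishes at $v=1$ is zero. Applying this to the structure constants, we see that the $c_w$ indexed by the bases of $I$ and $I'$ span ideals of $\He$. Each $c_w$ acts on the quotient of these ideals by a matrix with positive entries. The character of the quotient is determined by its value at $v=1$, so it is $d_\la\chi_\la$. Taking traces finishes the proof.
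\end{proof}

\begin{coro}\label{Coro:B}
In type $B$, a ciliated surface whose labels have positive coordinates in the basis $(c_w)$ has a positive invariant.
\end{coro}

\begin{proof}
The products $h_i$ again have positive coordinates, so all $\chi_\la(h_i)$ are positive. The Schur elements of type $B$ are positive \cite[Theorem B.1]{FTT}. Hence \eqref{Eq:P} is positive when $m\geq0$. For a polygon, use the positivity of the coordinates of $c_w$ in the standard basis.
\end{proof}

This completes the proof of Theorem \ref{A}.

\begin{example}
For $B_2$ the cells are $\{1\}$, $\{b_0\}$, $\{b_1\}$, $\{b_0b_1,\,b_1b_0,\,b_0b_1b_0,\,b_1b_0b_1\}$ and $\{b_{w_0}\}$; compare \cite[Section 7]{AE}. In the Kazhdan--Lusztig basis, $b_0b_1b_0$ and $b_1b_0b_1$ are replaced by $b_0b_1b_0-b_0$ and $b_1b_0b_1-b_1$, and the three middle cells merge.
\end{example}

\section{Boundary labels in the other types}\label{Sec:other}

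We prove Theorem \ref{B}. The implication (a)$\Rightarrow$(b) is \cite[Theorem 6]{FTT} in type $A$ and Corollary \ref{Coro:B} in type $B$. The implication (b)$\Rightarrow$(c) is clear. In types $F_4$, $H_4$, $E_8$ and $I_2(p)$ with $p\geq5$, condition (c) already fails for a punctured surface \cite{FTT}. It remains to refute (c) in types $D$, $E_6$, $E_7$ and $H_3$.

\subsection{Branched diagrams}

\begin{lemma}\label{Lem:dominant}
Fix $h\in\He$, a real value $v>0$ and $\theta\in[0,1]$. Suppose that, among the $\la$ with $\chi_\la(h)\neq0$, a single $\la_0$ maximizes $d_\la^{\,\theta}s_\la(q)$. If $\chi_{\la_0}(h)<0$ at this value of $v$, then some surface with one boundary circle and $h_1=h$ has an invariant that is not positive.
\end{lemma}

\begin{proof}
Let $m\to\infty$ with $k/m\to\theta$. The term of $\la_0$ dominates \eqref{Eq:P}, so the invariant eventually takes a negative value at $v$.
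\end{proof}

We recall some facts on Kazhdan--Lusztig cells of Weyl groups, from \cite[Chapter 5]{Lu1} and \cite[Chapters 11, 14, 15 and 20]{Lu2}. Each $\la$ is attached to a two-sided cell $\mathbf c_\la$, where the sign character is attached to $\{e\}$. The characters attached to one cell form a family. The element $b_w$ acts by zero in the representation $\la$ unless $\mathbf c_\la\leq_{LR}w$. If $\mathbf c_\la<_{LR}\mathbf c_\mu$, then $a_\la<a_\mu$ and $a_{\la^*}>a_{\mu^*}$. If $\mathbf c_\la$ contains the longest element $w$ of a parabolic subgroup, then $a_{\la^*}$ is the length of $w$.

\begin{prop}
Condition (c) fails in types $D_r$ $(r\geq4)$, $E_6$ and $E_7$.
\end{prop}

\begin{proof}
Let $\sigma_0$ be the branch node and $\sigma_1,\sigma_2,\sigma_3$ its neighbors. Put
\[
h=(b_1b_2b_0)(b_2b_3b_0)(b_3b_1b_0).
\]

\noindent\underline{Step 1:} \emph{a negative character.}
Let $U$ be the $\He$-module with basis $(e_t)_{t\in S}$ in which $b_se_t$ is $\delta e_s$ if $t=s$, is $e_s$ if $t$ is adjacent to $s$, and is $0$ otherwise. It deforms $V\otimes\sgn$, where $V$ is the reflection representation. Letting $h_s$ act by $-v^{-1}\Lambda^2h_s$ makes $\Lambda^2U$ an $\He$-module, which deforms $\la_0=\Lambda^2V\otimes\sgn$. Since $b_s$ has rank one on $U$, it acts on $\Lambda^2U$ as a derivation.

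The image of $b_1b_2$ in $\Lambda^2U$ is spanned by $e_1\wedge e_2$. The three brackets of $h$, read from right to left, act by
\[
e_1\wedge e_2\longmapsto\delta\,e_1\wedge e_3\longmapsto\delta^2\,e_2\wedge e_3\longmapsto\delta^3\,e_2\wedge e_1 .
\]
Hence $\chi_{\la_0}(h)=-\delta^3$.

\smallskip
\noindent\underline{Step 2:} \emph{the other families.}
In type $D_4$, five representations have $a_\la>3$. They are the sign representation, the module $U$, and the pullbacks of the module $U$ of type $A_3$ along the three maps that identify two of the $\sigma_i$ with $i\geq1$. In each of them one of $b_1b_2$, $b_2b_3$, $b_3b_1$ vanishes, and so does $h$. The remaining characters of $D_4$ are those whose cell is $\leq_{LR}\sigma_1\sigma_2\sigma_3$. Thus $h$ is a combination of elements $b_w$ with $w\leq_{LR}\sigma_1\sigma_2\sigma_3$, and this remains true in $W$.

Consequently $\chi_\la(h)\neq0$ implies $\mathbf c_\la\leq_{LR}\sigma_1\sigma_2\sigma_3$ in $W$. Since $a_{\Lambda^2V}=3$, the cell $\mathbf c_{\la_0}$ is that of $\sigma_1\sigma_2\sigma_3$. So every $\la$ with $\chi_\la(h)\neq0$ either lies in the family of $\la_0$ or has $a_\la<a_{\la_0}$.

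\smallskip
\noindent\underline{Step 3:} \emph{the family of $\la_0$.}
This family has three members. Their Schur elements are of the form $2q^{-a_{\la_0}}(1+\beta_\la q+O(q^2))$, with the following pairs $(d_\la,\beta_\la)$.
\[
\begin{array}{c|c|cc}
 &\la_0&\multicolumn{2}{c}{\text{the other two members}}\\\hline
D_4&(6,3)&(8,1)&(2,5)\\
D_r,\ r\geq5&(r(r-1)/2,\ r)&(r(r-2),\ r-2)&(r(r-3)/2,\ r)\\
E_6&(15,7)&(30,5)&(15,5)\\
E_7&(21,8)&(56,6)&(35,6)
\end{array}
\]
In the same order, the characters $\la^*$ are $((r-2),(1^2))$, $((r-2,1),(1))$, $((r-2,2),\emptyset)$ in type $D_r$. They are $\phi_{15,5},\phi_{30,3},\phi_{15,4}$ in type $E_6$, and $\phi_{21,6},\phi_{56,3},\phi_{35,4}$ in type $E_7$.

Since $\log(8/3)<1<\log3$, in each row $\beta_\la+2\log d_\la$ is strictly largest at $\la_0$. So Lemma \ref{Lem:dominant} applies with $\theta=2q$ and $q>0$ small enough.
\end{proof}

\begin{Remark}
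The Kazhdan--Lusztig basis fails in every type $B_r$ with $r\geq2$, as stated in \cite{FTT} with an example for $B_2$. Indeed, the basis element $b_0b_1b_0-b_0$ is non-zero in only two linear characters. One is trivial. The other has value $-\delta$, and for $q<1$ it has the larger Schur element $\sum_w\chi(h_w)^2$. Lemma \ref{Lem:dominant} applies with $\theta=0$ and $q$ slightly less than $1$.
\end{Remark}

\subsection{Type $H_3$}

\begin{prop}
In type $H_3$, let $\sigma_1\sigma_2$ have order five. For $g=2$, $k=0$, $n=1$ and $h_1=(b_1b_2)^2$, the coefficient of $q^{-12}$ in the invariant is $-198$.
\end{prop}

\begin{proof}
Here $m=3$. In the irreducible representations of $I_2(5)$, the trace of $h_1$ is $0$, $\delta^4$ or $\phi^{\pm4}$. So characters with $a_\la\leq3$ contribute only to exponents at least $-11$. The sign character contributes nothing. Three characters remain.

One has dimension $5$, Schur element $q^{-5}[2]^3(1+q^2+q^4)$ and $\chi(h_1)=\phi^4+\phi^{-4}=7$. It contributes $7\big(\binom93+3\cdot9\big)=777$.

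The other two have dimension $3$ and are Galois conjugate. One of them has Schur element $\sqrt5\,q^{-6}[2]^3(\phi-q^2+\phi q^4)$ and $\chi(h_1)=\phi^4$. The sum of $\sqrt5\,\phi^j$ and its conjugate is five times the $j$-th Fibonacci number. So these two terms add up to
\[
25\,q^{-18}[2]^9\,(13-24q^2+54q^4-51q^6+\cdots).
\]
They contribute $25\,(13\cdot84-24\cdot126+54\cdot36-51)=-975$.
\end{proof}

This completes the proof of Theorem \ref{B}.

\section{Punctured surfaces}\label{Sec:punctured}

We prove Theorem \ref{C} one type at a time. In this section $P=P_{g,k,W}$, $m=2g-2+k\geq1$ and $x=q+q^{-1}$.

\subsection{Dihedral groups}

Let $W=I_2(p)$ with $p\geq5$, and put $\omega_j=2\cos(2\pi j/p)$. Let $\varepsilon$ be $1$ if $p$ is even and $0$ otherwise. By \cite[Theorem 8.3.4]{GP},
\[
P=([2][p])^m(1+q^{-pm})+2\varepsilon\Big(\frac p2\Big)^m(x+2)^m+2^kp^m\sum_{1\leq j<p/2}\Big(\frac{x-\omega_j}{2-\omega_j}\Big)^m .
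\]

If $m=1$, then $k\in\{1,3\}$ and only the constant term can be negative. The identity $\sum_{j=1}^{p-1}\sin^{-2}(\pi j/p)=(p^2-1)/3$ gives
\[
P_0=2-2^k\,\frac{p(p-1)(p-5)}{12}\quad(p\text{ odd}),\qquad P_0=2+2p-2^k\,\frac{p(p-2)(p-4)}{12}\quad(p\text{ even}).
\]
This is non-negative exactly when $p=5$ or $(p,k)=(6,1)$.

Let $m\geq2$, and choose $i\in\{0,1\}$ with $m-i$ odd. The coefficient $G(t)$ of $q^i$ in $(x+t)^m$ is an odd function of $t$. For $0\leq t\leq2$, the $m$ coefficients of $(x+t)^m$ whose exponent has the parity of $i$ are non-negative. Their sum is $\frac12\big((2+t)^m-(2-t)^m\big)$, and the largest of them is $G(t)$.

Put $\rho=(2+\omega_1)/(2-\omega_1)=\cot^2(\pi/p)$. The quantity $G(\omega_j)/(2-\omega_j)^m$ is then at least $(\rho^m-1)/(2m)$ for $j=1$. It is non-negative if $\omega_j\geq0$, and at least $-1/2$ if $\omega_j<0$. Let $N\leq(p+1)/4$ be the number of negative $\omega_j$. We obtain
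\begin{equation}\label{Eq:dihedral}
p^{-m}P_i\leq\frac{2m}{p^m}+\varepsilon\,2^m-2^{k-1}\Big(\frac{\rho^m-1}{m}-N\Big).
\end{equation}
\begin{itemize}
\item For $p=5$ we have $N=1$ and $\rho>1.89$. The bracket exceeds $1/4$, so $P_i<0$.
\item For $p=6$ we have $N=1$ and $\rho=3$. The right side of \eqref{Eq:dihedral} is negative for $m\geq4$, and also for $m=2$, where $k\geq2$. For $m=3$ we compute directly $P_0=1082-1456\cdot2^k<0$.
\item For $p\geq7$ we have $\rho\geq p^2/\pi^2-1\geq p/2$. The inequality $((p/2)^m-1)/m>(p+1)/4+\varepsilon2^m+1$ holds at $m=2$, and its left side at least doubles when $m$ increases by one. So $P_i<0$.
\end{itemize}

\subsection{Type $H_4$}

All characters with $s_\la(-1)\neq0$ have $a_\la=6$. Hence $s_\la(-1)\geq0$ for every $\la$. The character $\phi_{24,6}$ has Schur element
\[
120\,\phi^6\,(x-1)^2(x^2-\sqrt5\,x+1)^2,
\]
whose value at $q=-1$ is $5400\,\phi^{12}>100\,|W|$. Therefore $P(-1)>24^k\,100^m\,|W|^m$. The sum in \eqref{Eq:P1} is at most $34$ if $g\geq1$. It equals $14400$ if $g=0$, and then $k\geq3$. In all cases $P(-1)>P(1)$, so $P$ is not positive.

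\subsection{Type $F_4$}

The Schur elements are listed in Appendix \ref{App}. Only two of them are not positive. The one of dimension $12$ is $A(-q)$, where $A=24x^2(x+1)^2$. The other is $12(x^2-3)(x+2)^2$, whose only negative coefficient is the constant term $-48$.

For $(g,k)=(1,1)$, the coefficients of $q^0,q^{\pm1},\dots,q^{\pm4}$ contributed by the first list are $4316$, $24$, $3000$, $488$, $666$. Hence $P$ is positive. Assume now that $(g,k)\neq(1,1)$ and that $P$ is positive. We derive a contradiction from the coefficients of odd exponent.

\medskip
\noindent\underline{Case 1:} $g\leq3$.
Let $P'$ be obtained from $P$ by removing the trivial and sign terms. Then $P'_j\geq0$ for $|j|>4m$. The Poincar\'e polynomial is less than $12$ at $q=1/2$. So the coefficients of the two removed terms with $|j|\leq4m$ add up to at most $2(2^4\cdot12)^m$. Summing the odd coefficients of $P'$ gives $P'(1)-P'(-1)\geq-4\cdot192^m$.

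All $s_\la(-1)$ are non-negative, so $P'(-1)\geq12^k\,864^m$. Dividing by $|W|^m=1152^m$ and using \eqref{Eq:P1}, we get
\[
9^k\,(3/4)^{2g-2}\leq\sum_\la d_\la^{\,2-2g}-2+4\cdot6^{-m}.
\]
For $g=0,1,2,3$ the left side is at least $1296$, $81$, $5$, $2.8$ respectively. The right side is less than $1151$, $24$, $3.6$, $2.3$. This is a contradiction.

\medskip
\noindent\underline{Case 2:} $g\geq4$.
Then $m\geq7$ and $1\leq k\leq m$. Add $96$ to $12(x^2-3)(x+2)^2$. This makes it positive and can only increase the coefficients of its powers. After this change, write the odd part of $12^{-k}P$ as $-a+b+c$. Here $a$ is the odd part of $A^m$, the term $c$ comes from the second list of Appendix \ref{App}, and $b$ comes from all the remaining characters.

The Laurent polynomials $a,b,c$ are positive, and by assumption
\[
a_j\leq b_j+\min(a_j,c_j)\leq b_j+a_j^{6/7}c_j^{1/7}.
\]
Put $\rho=2.3^7/2.8^6=0.7065\ldots$ H\"older's inequality gives
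\begin{equation}\label{Eq:holder}
a(2.3)\leq b(2.3)+\big(a(2.8)^6\,c(\rho)\big)^{1/7}.
\end{equation}
We estimate the three terms in units of $Z=\frac12A(2.3)^m$. Since $0<A(-2.3)<0.22\,A(2.3)$, we have $a(2.3)>0.999\,Z$.

Next, compare the Schur elements occurring in $b$ with $A$ at $q=2.3$. For the two linear characters of the first list the ratio is less than $1$. Their values at $-2.3$ are non-negative, so together they contribute at most $Z/6$. The ratio is less than $0.52$ for the modified element, and less than $1/8$ in dimension $16$. It is at most $1/3$ for the others, whose dimensions add up to $70$. Hence
\[
b(2.3)\leq\Big(\frac16+0.52^m+2\cdot6^{-m}+\frac{70}{6}\,3^{-m}\Big)Z<0.183\,Z .
\]

Finally, each element of the second list is $1+q$ times a positive polynomial, so it satisfies $|s_\la(-\rho)|<s_\la(\rho)/5$. We have $s_\la(\rho)<111$ for the two characters of dimension $2$. We have $s_\la(\rho)<74$ for the others, whose dimensions add up to $30$. Also $a(2.8)\leq\frac12A(2.8)^m$ and $A(2.3)^7/A(2.8)^6>123.5$. Therefore
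\[
a(2.8)^6\,c(\rho)\leq(1+5^{-m})\Big(\frac{4}{12}\,0.9^m+\frac{30}{12}\,0.6^m\Big)Z^7<0.23\,Z^7<(0.811\,Z)^7 .
\]
Now \eqref{Eq:holder} gives $0.999<0.183+0.811$, which is false.

\subsection{Type $E_8$}

Put $F_\la=s_\la/s_\la(1)$ and
\[
\widetilde P=\frac{70^{2g-2}}{|W|^m}\,P=\sum_\la\Big(\frac{70}{d_\la}\Big)^{2g-2}F_\la^{\,m}.
\]
We first show that positivity limits the growth of each coefficient of $\widetilde P$. We then show that the character of dimension $70$ forces faster growth.

\begin{lemma}\label{Lem:gauss}
There is an absolute constant $C$ such that, whenever $P$ is positive, we have $0\leq\widetilde P_j\leq C\,1.13^m\,e^{j^2/(436m)}$ for all $j$.
\end{lemma}

\begin{proof}
The coefficients of $s_\la$ are symmetric about the exponent $\gamma_\la=(a_{\la^*}-a_\la)/2$, and its zeros lie on the unit circle. Hadamard factorization gives
\[
F_\la(e^{i\zeta})=e^{i\gamma_\la\zeta}\prod_j(1-\zeta^2/\zeta_j^2),
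\]
where the $\zeta_j$ are the positive zeros. Counted with multiplicity, they are among those of the Poincar\'e polynomial $\prod_d[d]$, where $d$ runs over $2,8,12,14,18,20,24,30$. Hence $\sum\zeta_j^{-2}\leq\sum_d(d^2-1)/24=325/3$, and
\[
|F_\la(e^{i\zeta})|\leq\exp\Big(-\gamma_\la\operatorname{Im}\zeta+\frac{325}{3}|\zeta|^2\Big).
\]
Now consider the identity
\[
\sum_j\widetilde P_j\,e^{-j^2/(436m)}=\sqrt{109m/\pi}\int_\R\widetilde P(e^{i\zeta})\,e^{-109m\zeta^2}\,d\zeta .
\]
In the term of $\la$, move the line of integration to $\operatorname{Im}\zeta=\gamma_\la/436$. This bounds the right side by a constant times
\[
\sum_\la(70/d_\la)^{2g-2}\,e^{-m\gamma_\la^2/872}.
\]
The terms with $d_\la\geq70$ are bounded. For the others, $(d_\la,|\gamma_\la|)$ is one of
\[
(1,60),\quad(8,45),\quad(28,30),\quad(35,36),\quad(50,24),\quad(56,15).
\]
In each case $(70/d_\la)\,e^{-\gamma_\la^2/872}<1.13$. Since $2g-2\leq m$, the lemma follows.
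\end{proof}

The fourth exterior power of the reflection representation has dimension $70$ and Schur element
\[
30\,x^4(x+1)^4(x+2)^4(x^4+x^3-4x^2-4x+1).
\]
Its normalization $F_0$ is real on the unit circle, and equals $-1.147\ldots$ at $x=9/5$. So $|F_0|>1.14$ on some arc.

Let $F_0,F_1,\dots,F_l$ be the distinct polynomials among the $F_\la$. Then $\widetilde P=\sum_i\kappa_iF_i^m$ with $\kappa_0\geq1$. Put $\partial=q\,d/dq$. We have $\partial^j(F_i^m)=M_{ji}F_i^m$, where $M_{ji}\in\R(q)[m]$ has leading term $(m\,\partial F_i/F_i)^j$. The logarithmic derivatives $\partial F_i/F_i$ are distinct, because $F_i(1)=1$. So the determinant of $(M_{ji})_{0\leq i,j\leq l}$ has a non-zero Vandermonde determinant as its leading coefficient in $m$. Applying Cramer's rule and clearing denominators gives
\begin{equation}\label{Eq:cramer}
\kappa_0\,\Delta\,F_0^m=\sum_{j=0}^l\Delta^{(j)}\,\partial^j\widetilde P ,
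\end{equation}
where $\Delta\neq0$ and the $\Delta^{(j)}$ are fixed elements of $\R[q^{\pm1},m]$.

Choose $e\in\{0,1\}$ with $m+e$ even. Multiply \eqref{Eq:cramer} by $\Delta(q^{-1},m)F_0^e$ and take constant terms in $q$. The left side becomes
\[
\frac{\kappa_0}{2\pi}\int_0^{2\pi}|\Delta(e^{it},m)|^2\,F_0(e^{it})^{m+e}\,dt .
\]
The integrand is non-negative, and the integral of $|\Delta|^2$ over our arc is a non-zero polynomial in $m$. So for large $m$ this is at least $C'\,1.14^m$, with $C'>0$ an absolute constant.

The right side becomes a combination of a fixed finite set of coefficients $\widetilde P_j$, with weights polynomial in $m$. If $P$ is positive, Lemma \ref{Lem:gauss} bounds it by a fixed polynomial in $m$ times $1.13^m$. Hence $m$ is bounded, which leaves finitely many pairs $(g,k)$. This completes the proof of Theorem \ref{C}.

\section{Perspectives}

\paragraph{The remaining cases in type $E_8$.} Our argument gives no practical bound on $m$. The other types suggest that $P_{g,k,E_8}$ has a negative coefficient as soon as $m\geq2$, but we have not proved this.

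\paragraph{Combinatorial formulas.} By Theorem \ref{A}, the coefficients of $\chi_\la(b_{s_1}\cdots b_{s_l})$ are non-negative integers in type $B$. It would be interesting to find objects that they count. The same question for type $A$ is posed in \cite[Problem 6.1]{KLS}.

\appendix
\section{Schur elements of type $F_4$}\label{App}

The data below is the table of generic degrees \cite[Appendix E]{GP}, rewritten in terms of Schur elements, with $x=q+q^{-1}$. A repeated dimension stands for two characters with the same Schur element. The seven characters not shown are the duals $\la^*$ of those in the second list.
\[
\begin{array}{c|l||c|l}
d_\la&\text{first list}&d_\la&\text{second list}\\\hline
12&24x^2(x-1)^2&1&[2][6][8][12]\\
1,1&8(x+1)^2(x+2)^2&2,2&2q^{-1}[2][4][6]^2\\
9,9&8(x-1)^2(x+2)^2&4&2q^{-1}[2][3]^2[4](1+q^6)\\
4,4&4x(x+1)^2(x+2)&8,8&q^{-3}[2]^2[6]^2\\
4&8x^2(x+1)^2&9&q^{-2}[2]^2[4][8]\\
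6&3x^2(x+2)^2&&\\
6&12(x^2-3)(x+2)^2&&\\
16&4(x^2-2)(x+1)^2&&
\end{array}
\]

\end{document}
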